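# Complemented ideals in locally reflexive $C^*$-algebras and operator spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias and Rosenthal proved that a nuclear ideal $\mathcal J$ of a $C^*$-algebra $\mathcal A$ is completely complemented in every locally reflexive operator space $Y$ with $\mathcal J\subset Y\subset\mathcal A$ and $Y/\mathcal J$ separable. We determine all $\sigma$-unital locally reflexive $\mathcal J$ with this property. They are the algebras having a nuclear ideal with unital or zero quotient. For these, a $\lambda$-locally reflexive $Y$ admits a lift of cb-norm at most $\lambda$. Every other $\mathcal J$ fails even to be Banach-complemented in some locally reflexive $C^*$-algebra containing it as an ideal with separable exact quotient. In particular, separable exact $C^*$-algebras can have uncomplemented ideals. The proof also shows that non-injectivity of a factor is detected, to any prescribed degree, by a number of operators independent of the factor.

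**Table of Contents**

- Introduction
- §1. Uniform failure of injectivity
- §2. Non-complementation results
- §3. Examples and complements
- Appendix. A lifting theorem without $\varepsilon$
- References

## Introduction

Let $\mathcal J$ be a closed two-sided ideal in a $C^*$-algebra $\mathcal A$, and let $Y$ be a closed subspace with $\mathcal J\subset Y\subset\mathcal A$. A *lift* is a linear right inverse $L:Y/\mathcal J\to Y$ of the quotient map. Thus $\mathcal J$ is (completely) complemented in $Y$ exactly when a (completely) bounded lift exists.

**Problem A.** For which $C^*$-algebras $\mathcal J$ does a completely bounded lift exist whenever $Y$ is locally reflexive and $Y/\mathcal J$ is separable?

Here $Y$ is *$\lambda$-locally reflexive* if the inclusion of each finite-dimensional $E\subset Y^{**}$ is a point-weak\* limit of maps $E\to Y$ of cb-norm at most $\lambda$. This property passes to closed subspaces, and for $C^*$-algebras it does not depend on $\lambda$. So Problem A concerns only locally reflexive $\mathcal J$. These include all exact algebras [BO, Chapter 9], and some others [ZD].

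The main theorem of Arias and Rosenthal gives a sufficient condition.

**Theorem [AR, Theorem 2].** *If $\mathcal J$ is nuclear, $Y$ is $\lambda$-locally reflexive and $Y/\mathcal J$ is separable, then for each $\varepsilon>0$ there is a lift $L$ with $\|L\|_{cb}<\lambda+\varepsilon$. If $\lambda=1$, there is a completely contractive lift.*

The case $Y=\mathcal A$ is due to Effros and Haagerup [EH]. For the compact operators $\mathcal K$, complete complementation is due to Oikhberg and Rosenthal [OR].

Local reflexivity cannot be omitted. Indeed, Zhao, Dong and Tao [ZDT] recently constructed a separable $C^*$-algebra in which the ideal $\mathcal K$ is not even Banach-complemented, answering the two problems posed in the introduction of [AR]. By the theorem above, their algebra is not locally reflexive. Dong and Tao [DT] showed that the local lifting property does not imply the lifting property, so local completely positive lifts need not yield global ones. These results leave open what happens to the theorem when local reflexivity is kept and nuclearity is dropped. Our main result settles this for all $\sigma$-unital ideals.

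**Theorem 1.** *Let $\mathcal J$ be a $\sigma$-unital locally reflexive $C^*$-algebra. The following are equivalent.*

(a) *$\mathcal J$ has a nuclear ideal $\mathcal I$ such that $\mathcal J/\mathcal I$ is unital or zero.*

(b) *Whenever $\mathcal J$ is an ideal in $\mathcal A$, and $\mathcal J\subset Y\subset\mathcal A$ with $Y$ $\lambda$-locally reflexive and $Y/\mathcal J$ separable, there is a lift $L$ with $\|L\|_{cb}\le\lambda$.*

(c) *$\mathcal J$ is Banach-complemented in every locally reflexive $C^*$-algebra $\mathcal A$ which contains it as an ideal with $\mathcal A/\mathcal J$ separable and exact.*

*If $\mathcal J$ is exact, it suffices in* (c) *to consider exact $\mathcal A$.*

**Corollary 2.** *Let $\mathcal J$ be a separable exact $C^*$-algebra which is stable, or simple and non-unital. Then $\mathcal J$ is nuclear if and only if it is Banach-complemented in every separable exact $C^*$-algebra containing it as an ideal.*

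We know of no earlier example of an uncomplemented ideal in a separable locally reflexive $C^*$-algebra.

The implication (a)$\Rightarrow$(b) is a short deduction from [AR] by Arveson's patching method [Ar], and is given in the Appendix. The substance of the paper is (c)$\Rightarrow$(a). To describe its proof, we need the following notation.

**Definition 0.1.** For an $n$-tuple $x$ in a $C^*$-algebra $D$, put $\|x\|_r=\|\sum x_ix_i^*\|^{1/2}$, $\|x\|_c=\|\sum x_i^*x_i\|^{1/2}$, and
$$[x]_D=\inf\{\|y\|_r+\|z\|_c:\ x=y+z,\ \ y,z\in D^n\}.$$

Complete contractions do not increase this norm. On a von Neumann algebra it is weak\* lower semicontinuous, since its unit ball is the convex hull of two weak\* compact convex sets. For every tracial state $\tau$ on $D$,
$$[x]_D\ge\Big(\sum\tau(x_i^*x_i)\Big)^{1/2}.\tag{0.1}$$
Tensor products carry the minimal norm unless otherwise indicated.

By work of Haagerup [H], Christensen–Sinclair [CS] and Pisier [Pi], a non-injective von Neumann algebra $M$ contains tuples with $[x]_M$ large and $\|\sum x_i\otimes\bar x_i\|$ small. In §1 we show that for factors the length of the tuple can be chosen independently of $M$. This uniformity allows us to treat ideals which are not stable.

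In §2 we construct a free group action on a Cantor set, with a sequence of finite invariant subsets. A tuple $x$ as above is dilated to a representation of the reduced $C^*$-algebra of the free group. Together these produce a locally reflexive extension of $\mathcal J$, and any bounded lift $L$ for it bounds $[x]$ by a multiple of $\|L\|$.

Standard permanence properties of nuclearity are used without comment; see [Bl], [BO].

## §1. Uniform failure of injectivity

**Theorem 1.1.** *For each $\varepsilon>0$ there is an $n$ such that every non-injective factor $M$ contains contractions $u_1,\dots,u_n$ with*
$$\Big\|\sum u_i\otimes\bar u_i\Big\|\le\varepsilon n\qquad\text{and}\qquad[u]_M\ge\sqrt n .$$

For an $n$-tuple $u$ of unitaries, write
$$T_u=\frac1n\sum u_i\otimes\bar u_i,\qquad g(u)=1-\|T_u\|.$$
In any faithful representation, $T_u$ may be identified with the map $\xi\mapsto\frac1n\sum u_i\xi u_i^*$ on Hilbert–Schmidt operators. The tuple of all products of $j$ terms of $u$ has operator $T_u^j$.

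A *corner* of a II$_1$ factor $M$ is an algebra $qMq$, with $q$ a nonzero projection. In a corner, $\|\cdot\|_2$ and $\operatorname{dist}$ refer to its own normalized trace $\tau$. Matrix subfactors are unital.

We use five known facts.

**(F1)** [H, Lemma 2.2] If $P$ is a non-injective finite von Neumann algebra, some nonzero direct summand of $P$ contains a tuple $u$ of unitaries with $g(u)>0$.

**(F2)** [Ha] For each $\varepsilon>0$ there is a $d(\varepsilon)$ such that every $M_D$ contains a $d(\varepsilon)$-tuple $V$ of unitaries with $\|T_V-\Pi\|\le\varepsilon$. Here $\Pi=\int_{U(D)}v\otimes\bar v\,dv$. (Random unitaries work for large $D$. For the finitely many remaining $D$, use the Weyl unitaries, and repeat terms to get a common length.)

**(F3)** [HLW] There is a $d_1$ such that, for every $n$, some $d_1$-regular multigraph on $n$ vertices has normalized adjacency matrix $\mathsf A$ with $\|\mathsf A-\mathsf J\|\le1/10$. Here all entries of $\mathsf J$ equal $1/n$.

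**(F4)** [Po2, Theorem A.1.2] If $S$ is a finite subset of a II$_1$ factor and $\eta>0$, there is a projection $q\ne0$ with $\|qsq-\tau(s)q\|_2\le\eta\|q\|_2$ for $s\in S$. Subdividing $q$ shows that $\tau(q)$ may be taken arbitrarily small.

**(F5)** [Co, Lemma 1.2.6] For positive Hilbert–Schmidt operators $\rho,\rho'$, the projections $e_t(\rho)=1_{(\sqrt t,\infty)}(\rho)$ satisfy $\int_0^\infty\operatorname{Tr}e_t(\rho)\,dt=\|\rho\|_{HS}^2$ and
$$\int_0^\infty\|e_t(\rho)-e_t(\rho')\|_{HS}^2\,dt\le\|\rho-\rho'\|_{HS}\|\rho+\rho'\|_{HS}.$$

The first lemma is Popa's proof that injectivity implies hyperfiniteness [Po1], with the constant recorded.

**Lemma 1.2.** *Let $M$ be a II$_1$ factor, $l\ge1$ and $\gamma>0$. Suppose that for every corner $N$ and all self-adjoint contractions $x_1,\dots,x_l\in N$, there is a finite rank projection $e$ on $L^2(N)$ with*
$$\sum_i\|x_ie-ex_i\|_{HS}^2<\gamma\operatorname{Tr}e.\tag{1.1}$$
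*Then for all such $N$ and $x_i$ there is a matrix subfactor $Q\subset N$ with $\sum_i\operatorname{dist}(x_i,Q)^2\le2\gamma$.*

*Proof.* Perturbing $e$, we may assume that its range has an orthonormal basis $b_1,\dots,b_r\in N$. Let $b$ be the row $(b_1,\dots,b_r)$, and let $y_i\in M_r$ be the matrix of $ex_ie$. Then
$$\|x_ib-by_i\|_2^2=\|(1-e)x_ie\|_{HS}^2=\tfrac12\|x_ie-ex_i\|_{HS}^2.$$

Apply (F4), with $\tau(q)\le1/r$ and $\eta\to0$, to the entries of $b^*b$ and of $(x_ib-by_i)^*(x_ib-by_i)$. The row $v=(b_1q,\dots,b_rq)$ satisfies $\|v^*v-1_r\otimes q\|_2=o(\|q\|_2)$. Since $N$ is a factor and $r\tau(q)\le1$, we can write $v=w|v|$ with a row $w$ such that $w^*w=1_r\otimes q$. Then $\|w-v\|_2=o(\|q\|_2)$, and hence
$$\|x_iw-wy_i\|_2^2=\tau(q)\big(\|x_ib-by_i\|_2^2+o(1)\big).$$

Put $f=ww^*$ and $a_i=wy_iw^*$. The $a_i$ are contractions in a matrix algebra with unit $f$. Also $\tau(f)=r\tau(q)$ and $\|x_if-a_i\|_2=\|x_iw-wy_i\|_2$. Since $\|fx_i(1-f)\|_2\le\|x_if-a_i\|_2$, we obtain for small $\eta$
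$$\sum_i\|x_i-(1-f)x_i(1-f)-a_i\|_2^2\le\gamma\,\tau(f).\tag{1.2}$$

By Zorn's lemma, choose a maximal family of mutually orthogonal matrix algebras, each with $l$ specified contractions, such that the sum $f$ of the units and the sums $a_i$ of the contractions satisfy (1.2). If $f\ne1$, apply the preceding construction to the compressions of the $x_i$ in $(1-f)N(1-f)$. The new errors are orthogonal in $L^2$ to the old ones, so the family can be enlarged. Thus $f=1$.

Finally, finitely many elements of a countable direct sum of matrix algebras in $N$ can be approximated arbitrarily well in $\|\cdot\|_2$ from a single matrix subfactor. $\square$

The next lemma compares two rates of growth. Lemma 1.2 allows $g$ to grow only like $\log^2n$ with the length $n$ of the tuple. Derandomized squaring, due to Rozenman and Vadhan [RV], makes it grow like a power of $n$.

**Lemma 1.3.** *There are absolute constants $m$ and $g_0>0$ such that every non-injective II$_1$ factor $M$ has a corner containing an $m$-tuple $u$ of unitaries with $g(u)\ge g_0$.*

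*Proof.* Put $l=4d(1/2)$ and $m=l+1$. Let $s$ be the supremum of $g(u)$ over all $m$-tuples of unitaries in corners of $M$. Fix $\delta>s$. The letter $C$ denotes absolute constants.

*Step 1: (1.1) holds with $\gamma=C\delta^{1/4}$.* Given $x_1,\dots,x_l$ in a corner $N$, put $u_0=1$ and $u_j=x_j+i(1-x_j^2)^{1/2}$. There is a Hilbert–Schmidt operator $\xi$ of norm one on $L^2(N)$ with $\|T_u\xi\|_{HS}\ge1-\delta$. Hence
$$\sum_{j<k}\|u_j\xi u_j^*-u_k\xi u_k^*\|_{HS}^2=m^2(1-\|T_u\xi\|_{HS}^2)\le2m^2\delta.$$
For $\rho=|\xi|$, the Powers–Størmer inequality gives
$$\|u_j\rho u_j^*-\rho\|_{HS}^2\le\|u_j\rho^2u_j^*-\rho^2\|_1\le2\|u_j\xi u_j^*-\xi\|_{HS}\le C\delta^{1/2}.$$
By (F5), some $e=e_t(\rho)$ satisfies $\sum_j\|u_je-eu_j\|_{HS}^2<C\delta^{1/4}\operatorname{Tr}e$. Taking real parts of the $u_j$ gives (1.1).

*Step 2: for any matrix subfactors $Q_1,Q_2$ of a corner $N$, there is a matrix subfactor $Q$ with $\operatorname{dist}(y,Q)\le6\sqrt\gamma$ for all contractions $y\in Q_1\cup Q_2$.* Choose tuples in $Q_1$ and $Q_2$ by (F2) with $\varepsilon=1/2$. Apply Lemma 1.2 to the real and imaginary parts of their terms. Each term then lies within $\sqrt{2\gamma}$ of the resulting $Q$.

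Let $\zeta$ be the orthogonal projection of $L^2(N)$ onto $Q$, normalized in the Hilbert–Schmidt norm. Since $Q$ is a full matrix algebra, every unitary $v\in N$ satisfies
$$\langle v\zeta v^*,\zeta\rangle=\|E_Qv\|_2^2=1-\operatorname{dist}(v,Q)^2,\tag{1.3}$$
where $E_Q$ is the trace-preserving conditional expectation. So $\|v\zeta v^*-\zeta\|_{HS}=\sqrt2\operatorname{dist}(v,Q)$.

If $V$ and $\Pi$ are the tuple and projection belonging to $Q_j$, then
$$\|\zeta-\Pi\zeta\|_{HS}\le2\|\zeta-T_V\zeta\|_{HS}\le4\sqrt\gamma.$$
Hence $\|v\zeta v^*-\zeta\|_{HS}\le8\sqrt\gamma$ for every unitary $v\in Q_j$. The assertion follows for unitaries, and then for contractions by convexity.

*Step 3.* Let $u$ be any $n$-tuple of unitaries in a corner. Each term can be approximated arbitrarily well by a contraction in a matrix subfactor. Merge these subfactors in pairs by Step 2, replacing the approximants by their conditional expectations. After $\lceil\log_2n\rceil$ rounds, all $u_i$ lie within $6\sqrt\gamma\,(\lceil\log_2n\rceil+1)$ of one matrix subfactor. Using (1.3) and letting $\delta\downarrow s$, we get
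$$g(u)\le Cs^{1/4}(\log2n)^2.\tag{1.4}$$
In particular $s>0$, by (F1).

*Step 4.* Given an $n$-tuple $u$ of unitaries, choose $\mathsf A$ by (F3). Let $u'$ be the $nd_1$-tuple listing $u_iu_j$ with multiplicity $d_1\mathsf A_{ij}$. With $R_i=u_i\otimes\bar u_i$, we have $T_{u'}=\frac1n\sum\mathsf A_{ij}R_iR_j$.

Write $\mathsf A=\frac9{10}\mathsf J+\frac1{10}\mathsf B$, where $\mathsf B=\mathsf J+10(\mathsf A-\mathsf J)$ has norm at most one. Since $\|\frac1n\sum\mathsf B_{ij}R_iR_j\|\le\|\mathsf B\|$,
$$\|T_{u'}\|\le\tfrac9{10}\|T_u\|^2+\tfrac1{10}.$$
Thus $g(u')\ge\frac32g(u)$ whenever $g(u)\le\frac13$.

Start from an $m$-tuple with $g\ge s/2$ and iterate. We reach an $n$-tuple with $g\ge\frac13$ and $\log2n\le C\log(2/s)$. By (1.4),
$$\tfrac13\le Cs^{1/4}\log^2(2/s).$$
So $s$ is bounded below by a positive absolute constant. $\square$

*Proof of Theorem 1.1.* It suffices to find, in a subalgebra of $M$, a tuple of unitaries with $\|T_u\|\le\varepsilon$, provided that the subalgebra has a tracial state and is the range of a completely contractive projection on $M$. The lower bound on $[u]_M$ then follows from (0.1). We treat two cases, with a length depending only on $\varepsilon$ in each. Repeating terms gives a common length.

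If $M$ is finite, it is of type II$_1$. Take all products of $j$ terms of the tuple in Lemma 1.3, where $(1-g_0)^j\le\varepsilon$.

Otherwise $M$ is properly infinite. Its continuous core is semifinite and non-injective, and is the range of a conditional expectation on $M\bar\otimes B(L^2(\mathbb R))$; see [Co, §6] and [T]. So the core has a non-injective corner $P$ of finite trace. By (F1), after passing to a direct summand and taking products, $P$ contains a tuple $v=(v_1,\dots,v_D)$ of unitaries with $\|T_v\|\le\varepsilon/3$.

We shorten it by the zig-zag construction of [RVW]; a similar device appears in [DT]. Put $U=\operatorname{diag}(v_1,\dots,v_D)\in M_D(P)$, choose $V$ in $M_D$ by (F2) for $\varepsilon/3$, and let $u=(V_iUV_j)_{i,j}$. Its length is $d(\varepsilon/3)^2$. We have
$$T_u=T_V(U\otimes\bar U)T_V,\qquad\Pi(U\otimes\bar U)\Pi=\Pi\otimes T_v.$$
Hence $\|T_u\|\le\varepsilon$. Since $M\cong M_D(M\bar\otimes B(L^2(\mathbb R)))$, the algebra $M_D(P)$ sits in $M$ as required. $\square$

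**Corollary 1.4.** *For each $R$ there is an $n(R)$ with the following property. For $n\ge n(R)$, every non-nuclear locally reflexive $C^*$-algebra $B$ contains an $n$-tuple $x$ with*
$$\Big\|\sum x_i\otimes\bar x_i\Big\|\le\tfrac14\qquad\text{and}\qquad[x]_{B^{**}}>R.\tag{1.5}$$

*Proof.* Some factor representation of $B$ generates a non-injective factor $M$ (see [CE]), and $M$ is a direct summand of $B^{**}$. Apply Theorem 1.1 with $1/(2\sqrt\varepsilon)>R$, and divide the tuple by $2\sqrt{\varepsilon n}$. This gives (1.5) for a tuple in $B^{**}$.

By local reflexivity, the inclusion of its span is a point-weak\* limit of complete contractions into $B$. These preserve the first inequality. They eventually preserve the second, by lower semicontinuity. Larger lengths are obtained by adding zeros. $\square$

## §2. Non-complementation results

**Theorem 2.1.** *Let $\mathcal J$ be $\sigma$-unital and locally reflexive, and suppose that condition* (a) *of Theorem 1 fails. Then there is a locally reflexive $C^*$-algebra $\mathcal A$ with $\mathcal J\subset\mathcal A\subset M(\mathcal J)$, such that $\mathcal A/\mathcal J$ is separable and exact and has no bounded lift. If $\mathcal J$ is exact, so is $\mathcal A$.*

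We begin with the dynamical system. Its shears are modelled on those used in proofs of relative property (T), as in [Sh]. Relative property (T) was used to obstruct completely positive lifts in [ISW].

Fix an odd prime $p$. Let $\mathbb F=\mathbb Z/p\mathbb Z$ and $X=\mathbb F^{\{0,1,2,\dots\}}$, and define the shift $S$ on $X$ by $(Sx)_j=x_{j+1}$. On the compact group $G=\mathbb F\times X^3$, define two actions of the additive group $\mathbb F$ by affine homeomorphisms:
$$\begin{aligned}\alpha_a(c,x,y,z)&=(c+a,\ x+2aSy+a^2Sz,\ y+az,\ z),\\ \beta_a(c,x,y,z)&=(c,\ x,\ y+aSx,\ z).\end{aligned}\tag{2.1}$$
For $k\ge1$, with $\delta_k\in X$ the $k$th unit vector, put
$$\Theta_k=\{z=\delta_k,\ x_j=y_j=0\text{ for }j>k\},\qquad G_k=\{z_0=\dots=z_k=0\}.$$
Both sets are invariant under both actions. The set $\Theta_k$ is finite, $G_k$ is clopen, and $\Theta_l\subset G_k$ for $l>k$. The *cell* $C(\theta)$ of $\theta\in G$ consists of the points having the same $c,x_0,y_0,z_0$ as $\theta$. There are $p^4$ cells.

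Let $W$ be the space of $p$-tuples $f=(f_a)_{a\in\mathbb F}$ of continuous functions on $G$. For clopen $D\subset G$, let $1_De_a\in W$ have $1_D$ in place $a$ and zero elsewhere. Define seminorms on $W$ by
$$|f|_k^2=\max\Big\{\sup_{\omega\in G_k}\sum_a|f_a(\alpha_a^{-1}\omega)|^2,\ \sup_{\omega\in G_k}\sum_a|f_a(\beta_a^{-1}\omega)|^2\Big\}.$$
Write $M_\Theta$ for the matrices indexed by a finite set $\Theta$, with matrix units $E_{\theta,\theta'}$, and put
$$\rho_k(f)_a=\sum_{\theta\in\Theta_k}f_a(\theta)E_{\alpha_a\theta,\,\beta_a\theta}\in M_{\Theta_k}.$$
Direct computation gives
$$\max\{\|\rho_l(f)\|_r,\|\rho_l(f)\|_c\}\le|f|_k\qquad(l>k).\tag{2.2}$$

The following estimate is the obstruction to lifting. Averaging over signs along rows and columns is in the tradition of Szankowski's work [Sz]. The symbol $\mathbb E$ denotes a uniform average.

**Lemma 2.2.** *Let $B$ be a $C^*$-algebra, and let $T:W\to M_{\Theta_k}(B)$ be linear with $\|Tf\|\le\kappa|f|_k$ for all $f$. Put*
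$$m_a(T)=\mathbb E_{\theta\in\Theta_k}\big(T(1_{C(\theta)}e_a)\big)_{\alpha_a\theta,\,\beta_a\theta}\in B.$$
*Then $[m(T)]_B\le3\kappa$.*

*Proof.* Let $\theta\in\Theta_k$ and $\omega\in C(\theta)\cap G_k$, and write $\omega-\theta=(0,x,y,z)$. Let $j$ be the first index with $(x_j,y_j,z_j)\ne0$. Since $z_k=-1$, we have $1\le j\le k$. Put $\omega$ in $D_1(\theta)$ if $(y_j,z_j)\ne(0,0)$, and in $D_2(\theta)$ otherwise. This partitions $C(\theta)\cap G_k$ into two clopen sets. We claim:

(i) if $\omega\in D_1(\theta)$, then $\alpha_a\omega\in D_1(\alpha_a\theta)$ for at most two values of $a$;

(ii) if $\omega\in D_2(\theta)$, then $\beta_a\omega\in D_2(\beta_a\theta)$ only for $a=0$.

Indeed, $\alpha_a\omega-\alpha_a\theta$ vanishes at indices below $j-1$. At index $j-1$ it equals $(2ay_j+a^2z_j,0,0)$. In case (i), the polynomial $2ay_j+a^2z_j$ in $a$ is nonzero, so it has at most two roots. For every other $a$, we have $\alpha_a\omega\notin D_1(\alpha_a\theta)$.

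Likewise $\beta_a\omega-\beta_a\theta$ vanishes below $j-1$ and equals $(0,ax_j,0)$ at index $j-1$. In case (ii) we have $x_j\ne0$, which proves the claim.

For $\varphi\in\Theta_k$ and $\eta\in\{-1,1\}^{\mathbb F}$, define
$$t_1(\varphi,\eta)=\sum_a\eta_a1_{D_1(\alpha_a^{-1}\varphi)}e_a,\qquad t_2(\varphi,\eta)=\sum_a\eta_a1_{D_2(\beta_a^{-1}\varphi)}e_a.$$
For $t_1$, the first sum in the definition of $|\cdot|_k^2$ is at most $2$, by (i). The second is at most $1$, because a nonzero term forces the first coordinates to satisfy $c(\omega)=c(\varphi)-a$.

For $t_2$, the second sum is at most $1$, by (ii). The first is at most $1$, because a nonzero term forces $c(\omega)=c(\varphi)+a$. Consequently
$$\|Tt_1(\varphi,\eta)\|\le\sqrt2\,\kappa,\qquad\|Tt_2(\varphi,\eta)\|\le\kappa.\tag{2.3}$$

The map $T$ annihilates tuples vanishing on $G_k$. So in $m_a(T)$ we may replace $1_{C(\theta)}$ by $1_{D_1(\theta)}+1_{D_2(\theta)}$. Substitute $\varphi=\alpha_a\theta$ in the first resulting term and $\varphi=\beta_a\theta$ in the second. Orthogonality of the signs yields
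$$m_a(T)=\mathbb E_{\varphi,\eta}\,\eta_a\big(Tt_1(\varphi,\eta)\big)_{\varphi,\,\beta_a\alpha_a^{-1}\varphi}+\mathbb E_{\varphi,\eta}\,\eta_a\big(Tt_2(\varphi,\eta)\big)_{\alpha_a\beta_a^{-1}\varphi,\,\varphi}.$$

For fixed $\varphi$, the points $\beta_a\alpha_a^{-1}\varphi$ have distinct first coordinates. So the first term is an average of tuples consisting, up to signs, of distinct entries in one row of $Tt_1(\varphi,\eta)$. By (2.3), its row norm is at most $\sqrt2\,\kappa$. In the same way, the second term has column norm at most $\kappa$. $\square$

Next we dilate the tuples of Corollary 1.4. Let $\Gamma$ be the free group on $g_1,\dots,g_n$, with regular representation $\lambda_\Gamma$. Let $\Lambda=\{o\}\sqcup(\{1,\dots,n\}\times\Gamma)$, and write $\tilde B$ for the unitization of $B$. The positive definite function dilated below is Bożejko's [Bo].

**Lemma 2.3.** *For every $n$ and $\eta>0$ there is a finite set $F\subset\Lambda$ containing $o$, with the following property. Let $B$ be any $C^*$-algebra, and let $x\in B^n$ satisfy $\|\sum x_i\otimes\bar x_i\|\le1/4$. Then there are a unital $*$-homomorphism $\psi:C_r^*(\Gamma)\to B(\ell^2\Lambda)\otimes\tilde B$ and a positive contraction $h\in M_F\otimes B$ such that the unitaries $w_i=\psi(\lambda_\Gamma(g_i))$ satisfy*
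$$\|hw_i-w_ih\|\le\eta,\qquad\|(hw_i)_{o,o}-x_i\|\le\eta.\tag{2.4}$$

*Proof.* Represent $\tilde B$ faithfully on a Hilbert space $H$. Testing the hypothesis on vectors $\xi\otimes\bar\xi$ and $\xi'\otimes\bar\xi'$ shows that $\|x_i\|\le1/2$. Let $v_i$ be the unitary which acts on the coordinates $o$ and $(i,1)$ by
$$\begin{pmatrix}x_i&(1-x_ix_i^*)^{1/2}\\(1-x_i^*x_i)^{1/2}&-x_i^*\end{pmatrix}$$
and as the identity on all other coordinates. Let $\ell_i$ be the permutation operator fixing $o$ and sending $(j,g)$ to $(j,g_ig)$. Put $w_i=(\ell_i\otimes1)v_i$. These unitaries define a representation $w$ of $\Gamma$.

For a letter $s=g_i^{\pm1}$, let $\Lambda_s$ consist of the points $(j,g)$ for which the reduced word $g$ begins with $s$, together with $(i,1)$ if $s=g_i^{-1}$. Put $x(g_i)=x_i$ and $x(g_i^{-1})=x_i^*$, and extend multiplicatively along reduced words.

The vector $w(s)(\delta_o\otimes\xi)$ is the sum of $\delta_o\otimes x(s)\xi$ and a vector supported in $\Lambda_s$. If $s'\ne s^{-1}$, then $w(s')$ acts on the coordinates in $\Lambda_s$ by translation and carries them into $\Lambda_{s'}$. Induction on word length gives
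$$w(g)_{o,o}=x(g)\qquad(g\in\Gamma).$$

The off-diagonal entries of the displayed matrix are invertible. So the invariant subspace generated by $\delta_o\otimes H$ contains the coordinates $(i,g_i)$ and $(i,1)$ for all $i$. Every other coordinate is reached from these by the translations just described. Thus $\delta_o\otimes H$ is cyclic.

The operator $Z=\sum_i(x_i\otimes\bar x_i+x_i^*\otimes\overline{x_i^*})$ has norm at most $1/2$. For a unit vector $\xi\in H$, enlarging the sum from reduced words to all words gives
$$\sum_{|g|=j}|\langle x(g)\xi,\xi\rangle|^2\le\langle Z^j(\xi\otimes\bar\xi),\xi\otimes\bar\xi\rangle\le2^{-j}.$$
So the positive definite function of $\delta_o\otimes\xi$ is square-summable, and its cyclic representation is contained in $\lambda_\Gamma$. By cyclicity of $\delta_o\otimes H$, the representation $w$ factors through $C_r^*(\Gamma)$. This defines $\psi$.

Finally, put $\chi(o)=1$ and $\chi(j,g)=\max\{0,1-\eta|g|/2\}$, and let $F$ be the support of $\chi$. The diagonal operator $\chi$ commutes with each $v_i$, and $\|\chi\ell_i-\ell_i\chi\|\le\eta/2$. Then $h=\chi\otimes e$ satisfies (2.4) for $e$ far enough along an approximate unit of $B$. $\square$

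It is essential that $F$ does not depend on $B$ or $x$, since the matrix size will be chosen before the algebra. The last lemma makes room for these matrices inside $\mathcal J$.

**Lemma 2.4.** (i) *Let $\mathcal J$ be $\sigma$-unital and fail condition* (a) *of Theorem 1. Then $\mathcal J$ has mutually orthogonal non-nuclear hereditary subalgebras $\mathcal J_1,\mathcal J_2,\dots$ such that summation embeds $\prod_j\mathcal J_j$ in $M(\mathcal J)$. Moreover, if $q_j\in\mathcal J^{**}$ is the unit of $\mathcal J_j^{**}$, then $\|q_jy\|\to0$ for every $y\in\mathcal J$.*

(ii) *For each $N$, every non-nuclear $C^*$-algebra $D$ has a hereditary subalgebra isomorphic to $M_N(B)$ with $B$ non-nuclear.*

*Proof.* We recall that a hereditary subalgebra is nuclear exactly when the ideal it generates is nuclear.

(i) Let $b\in\mathcal J$ be a strictly positive contraction. Let $\mathcal J(s,r)$ be the hereditary subalgebra generated by $f(b)$, where $f\ge0$ is continuous and is positive exactly on $(s,r)$.

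Modulo the ideal generated by $\mathcal J(0,r)$, the spectrum of $b$ misses $(0,r)$. So that quotient is unital or zero. Since (a) fails, $\mathcal J(0,r)$ is non-nuclear for every $r>0$. It is the closure of the increasing union of the $\mathcal J(s,r)$ as $s\downarrow0$, so these are non-nuclear for all small $s$.

Choose $r_j\downarrow0$ such that each $\mathcal J_j=\mathcal J(r_{j+1},r_j)$ is non-nuclear. Both assertions follow from $\|b\sum_{i\ge j}q_i\|\le r_j$ and the density of $b\mathcal J$ and $\mathcal Jb$ in $\mathcal J$.

(ii) Let $I$ be the largest nuclear ideal of $D$. Then $D/I$ is non-nuclear, hence not of type I. So $D$ has an infinite-dimensional irreducible representation $\pi$ vanishing on $I$.

By Kadison transitivity and projectivity of the cone over $M_N$ [Lo], there is a $*$-homomorphism $\phi:C_0((0,1],M_N)\to D$ with $\pi\phi\ne0$. The hereditary subalgebra generated by its range has the form $M_N(B)$. It is not contained in $I$, so it is not nuclear. $\square$

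*Proof of Theorem 2.1.* Relabel the algebras of Lemma 2.4(i) as $\mathcal J_{R,k}$, where $R$ and $k$ run over the positive integers.

*Step 1: maps into the blocks.* Fix $R$ and an odd prime $p\ge n(R)$. We suppress $R$ from the notation where possible. Let the free group $\Gamma$ on $(g_a)_{a\in\mathbb F}$ act on $G$ by $g_a\mapsto\alpha_a\beta_a^{-1}$. Put
$$\mathcal E_R=C(G)\rtimes_r\Gamma,$$
with canonical unitaries $u_a$. This algebra is separable, and it is exact because $\Gamma$ is exact.

For $1\le j\le k$, let $s_{k,j}(t)=\max\{0,1-|kt-j|\}^{1/2}$ on $[0,1]$. By polynomial approximation, choose $0<\eta_k\le1/k$ such that, for every positive contraction $h$ and unitary $w$,
$$\|hw-wh\|\le\eta_k\ \Longrightarrow\ \|s_{k,j}(h)w-ws_{k,j}(h)\|\le k^{-2}\quad(1\le j\le k).\tag{2.5}$$

We now make the following choices, in this order.

1. Let $F_k$ be the set given by Lemma 2.3 for $n=p$ and $\eta=\eta_k$.
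2. By Lemma 2.4(ii), choose a hereditary subalgebra $M_{\Theta_k}\otimes M_{F_k}\otimes B_k$ of $\mathcal J_{R,k}$, with $B_k$ non-nuclear.
3. The algebra $B_k$ embeds in $\mathcal J$, so it is locally reflexive. Choose $x^k\in B_k^{\,p}$ satisfying (1.5).
4. Let $\psi_k$, $w_a^k$ and $h_k$ be given by Lemma 2.3 for $x^k$.

Restriction to $\Theta_k$, followed by Fell's absorption principle and by $\psi_k$, gives a $*$-homomorphism
$$\Psi_k:\mathcal E_R\to M_{\Theta_k}\otimes B(\ell^2\Lambda)\otimes\tilde B_k.$$
It sends $f\in C(G)$ to the diagonal matrix $f|_{\Theta_k}\otimes1$, and $u_a$ to $\sum_\theta E_{\alpha_a\theta,\beta_a\theta}\otimes w_a^k$.

Identify $h_k$ with $1\otimes h_k$. For $d\in C_0((0,1],\mathcal E_R)$, put
$$\Phi_k(d)=\sum_{j=1}^ks_{k,j}(h_k)\,\Psi_k(d(j/k))\,s_{k,j}(h_k).$$
Since $\sum_js_{k,j}^2\le1$ and $s_{k,j}(0)=0$, this is a completely positive contraction into $M_{\Theta_k}\otimes M_{F_k}\otimes B_k\subset\mathcal J_{R,k}$.

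For $\phi\in C_0(0,1]$, the functions $\sum_j\phi(j/k)s_{k,j}^2$ converge uniformly to $\phi$. Together with (2.4) and (2.5), this gives
$$\|\Phi_k(\phi\otimes y)-\phi(h_k)\Psi_k(y)\|\to0,\qquad\|\phi(h_k)\Psi_k(y)-\Psi_k(y)\phi(h_k)\|\to0.\tag{2.6}$$
These limits hold first for $y$ in the algebraic crossed product, and then for all $y\in\mathcal E_R$ by continuity. In particular, the maps $\Phi_k$ are asymptotically multiplicative.

*Step 2: the algebra $\mathcal A$.* Let $\mathcal D$ be the $c_0$-sum over $R$ of the algebras $C_0((0,1],\mathcal E_R)$. It is separable and exact, hence locally reflexive. The maps of Step 1 combine to a completely positive contraction
$$\Phi:\mathcal D\to\prod_{R,k}\mathcal J_{R,k}\subset M(\mathcal J),$$
which is multiplicative modulo $\mathcal J$. Therefore $\mathcal A=\Phi(\mathcal D)+\mathcal J$ is a $C^*$-algebra, and $\mathcal A/\mathcal J$ is a quotient of $\mathcal D$. Also, $\mathcal A$ is a quotient of
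$$\mathcal P=\{(d,y)\in\mathcal D\oplus M(\mathcal J):\ y-\Phi(d)\in\mathcal J\}.$$
The extension $0\to\mathcal J\to\mathcal P\to\mathcal D\to0$ has the completely positive contractive section $d\mapsto(d,\Phi(d))$.

Local reflexivity and exactness each pass to extensions having such a section, and to quotients; see [EH] and [BO, §3.9 and Chapter 9]. Hence $\mathcal A$ is locally reflexive, $\mathcal A/\mathcal J$ is separable and exact, and $\mathcal A$ is exact if $\mathcal J$ is.

*Step 3: there is no bounded lift.* Suppose that $L:\mathcal A/\mathcal J\to\mathcal A$ is a bounded lift, and fix $R$. With $\iota(t)=t$, define for $f\in W$
$$y(f)=\sum_a(f_a\circ\alpha_a^{-1})u_a\in\mathcal E_R,\qquad\hat f=\Phi(\iota\otimes y(f))\in\mathcal A.$$
Then $\Psi_l(y(f))=\sum_a\rho_l(f)_a\otimes w_a^l$. For any operators $z_a$ one has [HP, Proposition 1.1]
$$\Big\|\sum z_a\otimes\lambda_\Gamma(g_a)\Big\|\le2\max\{\|z\|_r,\|z\|_c\}.$$
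So by (2.2), for every $k$,
$$\|\hat f+\mathcal J\|\le\sup_{l>k}\|\Psi_l(y(f))\|\le2|f|_k.\tag{2.7}$$

Let $P_k:\mathcal J^{**}\to M_{\Theta_k}(B_k^{**})$ be the compression to the bidual of the hereditary subalgebra $M_{\Theta_k}\otimes E_{o,o}\otimes B_k$. Define
$$T_kf=P_kL(\hat f+\mathcal J).$$
By (2.7) and Lemma 2.2,
$$[m(T_k)]_{B_k^{**}}\le6\|L\|\qquad\text{for all }k.\tag{2.8}$$

On the other hand, $L(\hat f+\mathcal J)-\hat f\in\mathcal J$. So $\|T_kf-P_k\hat f\|\to0$, by Lemma 2.4(i). Now (2.6) and (2.4) give, for each fixed $f\in W$,
$$\Big\|T_kf-\sum_a\rho_k(f)_a\otimes x_a^k\Big\|\to0.$$
The definition of $m(T_k)$ involves only the finitely many elements $1_Ce_a$, with $C$ a cell, and these do not depend on $k$. For $\theta\in\Theta_k$, the $(\alpha_a\theta,\beta_a\theta)$ entry of $\rho_k(1_{C(\theta)}e_a)_a$ equals $1$. Hence $\|m_a(T_k)-x_a^k\|\to0$ for each $a$.

Since $p$ is fixed, (1.5) and (2.8) yield $R\le6\|L\|$. This cannot hold for every $R$. $\square$

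## §3. Examples and complements

*Proof of Theorem 1.* The implication (a)$\Rightarrow$(b) is the theorem of the Appendix. Taking $Y=\mathcal A$ gives (b)$\Rightarrow$(c). Theorem 2.1 gives (c)$\Rightarrow$(a) and the final assertion. $\square$

*Proof of Corollary 2.* Such an algebra has no nonzero unital quotient, so (a) says that it is nuclear. The algebra $\mathcal A$ of Theorem 2.1 is separable and exact when $\mathcal J$ is. $\square$

**Example 3.1.** Let $B$ be the reduced $C^*$-algebra of the free group on two generators. It is simple, exact and non-nuclear. Thus $\mathcal K\otimes B$ and $c_0(B)$ fail (a), and each is an uncomplemented ideal in a separable exact $C^*$-algebra. Both have the completely contractive approximation property. So nuclearity in [AR] cannot be weakened to that property, even for exact $Y=\mathcal A$ and merely bounded lifts.

**Example 3.2.** The assumption of $\sigma$-unitality in Theorem 1 cannot be removed. With $B$ as above, let $\mathcal J=C_0([0,\omega_1),B)$. This algebra is exact and non-unital, and has no nonzero nuclear ideal. So (a) fails.

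Every continuous function $[0,\omega_1)\to B$ is eventually constant. Hence $M(\mathcal J)/\mathcal J\cong B$, and the constant functions give a $*$-homomorphic section. By the pullback description of extensions, every extension by $\mathcal J$ splits. So (b) holds.

**Remarks.** 1. Theorem 1 also gives a converse to the Effros–Haagerup theorem for locally reflexive algebras. If (a) holds and $Y=\mathcal A$, the reduction in the Appendix together with [EH] gives a completely positive contractive lift. If (a) fails, Theorem 2.1 gives an extension with no bounded lift. That extension is nevertheless locally split, since $\mathcal A$ is locally reflexive.

2. By Ando's theorem [An], the exact algebra $\mathcal A/\mathcal J$ of Theorem 2.1 fails the Banach bounded approximation property. An exact algebra failing the approximation property itself, namely $C_r^*(SL_3(\mathbb Z))$, is given in [SL].

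## Appendix. A lifting theorem without $\varepsilon$

No countability assumption on $\mathcal J$ is needed here.

**Theorem.** *Let $\mathcal J$ be an ideal in $\mathcal A$, and suppose that $\mathcal J$ has a nuclear ideal $\mathcal I$ with $\mathcal J/\mathcal I$ unital or zero. Let $\mathcal J\subset Y\subset\mathcal A$, with $Y$ $\lambda$-locally reflexive and $Y/\mathcal J$ separable. Then there is a lift $L:Y/\mathcal J\to Y$ with $\|L\|_{cb}\le\lambda$.*

*Proof.* The unit of $\mathcal J/\mathcal I$ is a central projection in $\mathcal A/\mathcal I$. So
$$\mathcal A/\mathcal I=\mathcal J/\mathcal I\oplus\mathcal A_0/\mathcal I$$
for an ideal $\mathcal A_0\supset\mathcal I$. The space $Y_0=Y\cap\mathcal A_0$ is $\lambda$-locally reflexive. The $*$-isomorphism $\mathcal A_0/\mathcal I\to\mathcal A/\mathcal J$ carries $Y_0/\mathcal I$ onto $Y/\mathcal J$. Replacing $(\mathcal J,Y)$ by $(\mathcal I,Y_0)$, we may assume that $\mathcal J$ is nuclear.

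Let $\pi:Y\to Y/\mathcal J$ be the quotient map. Rescaling the lifts of [AR, Theorem 2], we obtain maps $L_n:Y/\mathcal J\to Y$ with
$$\|L_n\|_{cb}\le\lambda,\qquad\pi L_n=(1-2^{-n})I.\tag{A1}$$

Let $(z_j)$ be dense in the unit ball of $Y/\mathcal J$. Let $(e_\alpha)$ be an approximate unit of $\mathcal J$ consisting of positive contractions and quasicentral in $\mathcal A$ [Ar]. Put $S_1=L_1$. Given $S_n$ satisfying (A1) in place of $L_n$, define
$$S_{n+1}z=e_\alpha^{1/2}(S_nz)e_\alpha^{1/2}+(1-e_\alpha)^{1/2}(L_{n+1}z)(1-e_\alpha)^{1/2},$$
with $\alpha$ to be chosen.

The row $(e_\alpha^{1/2},(1-e_\alpha)^{1/2})$ has norm one, so $\|S_{n+1}\|_{cb}\le\lambda$. Also $S_{n+1}z-L_{n+1}z\in\mathcal J$. Thus $S_{n+1}$ maps into $Y$ and satisfies (A1) for $n+1$. By quasicentrality,
$$\lim_\alpha\|S_{n+1}z-S_nz\|=\lim_\alpha\|(1-e_\alpha)(L_{n+1}z-S_nz)\|=2^{-n-1}\|z\|.$$
Choose $\alpha$ so that $\|S_{n+1}z_j-S_nz_j\|\le2^{-n}$ for $j\le n$. Then $(S_n)$ converges pointwise in norm, and its limit is a lift of cb-norm at most $\lambda$. $\square$
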